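\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Equilibrium measures for biorthogonal ensembles\\ by superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Claeys and Romano which identifies the equilibrium measure for the interaction $\log|x-y|+\log|x^\theta-y^\theta|$ in an external field $V$ on $[0,+\infty)$. We write $V$ as a superposition of the fields $\log^+(x/u)$ and treat these with Cauchy's theorem. A single identity then gives the total mass, the Euler-Lagrange equality and the Euler-Lagrange inequality. The proof involves no Riemann-Hilbert problem, works for all $\theta>0$, and does not need $V$ to be convex. The same computation also yields the general one-cut formulas, with and without hard edge.
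\end{abstract}

\section{Introduction}

We consider $n$ particles on $[0,+\infty)$ with joint law
\[
\frac1{Z_n}\prod_{1\le i<j\le n}(\lambda_j-\lambda_i)(\lambda_j^\theta-\lambda_i^\theta)\prod_{j=1}^n e^{-nV(\lambda_j)}d\lambda_j,\qquad \theta>0,
\]
where the external field $V$ is of class $C^2$ on $[0,+\infty)$ and
\begin{equation}\label{growth}
\lim_{x\to+\infty}\frac{V(x)}{\log x}=+\infty .
\end{equation}
These ensembles go back to Muttalib \cite{Mu} and Borodin \cite{Bo}. Write
\[
K(x,y)=\log|x-y|+\log|x^\theta-y^\theta|,\qquad U^\mu(x)=\int K(x,y)\,d\mu(y).
\]
For large $n$ the particles are distributed according to the \emph{equilibrium measure} \cite{ESS}, the probability measure on $[0,+\infty)$ which minimizes
\[
E(\mu)=-\frac12\iint K(x,y)\,d\mu(x)d\mu(y)+\int V(x)\,d\mu(x).
\]
It is recognized by the Euler-Lagrange conditions: for some $\ell\in\mathbb R$,
\begin{equation}\label{EL}
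U^\mu-V=\ell\quad\text{on }\supp\mu,\qquad\qquad U^\mu-V\le\ell\quad\text{on }[0,+\infty).
\end{equation}

Claeys and Romano \cite{CR} computed this measure in the one-cut case, by a method related to that of Claeys and Wang \cite{CW}. Their result is the starting point of the asymptotic analysis in, for example, \cite{KM,WZ}. Their proof passes through four successive Riemann-Hilbert (RH) problems. It uses the bijectivity of a map $J$ on two domains, and it requires a separate discussion of the endpoints because the last RH problem has more than one solution. The inequality in \eqref{EL} is then obtained from convexity of $V$.

Kuijlaars and Molag \cite[Proposition 3.6]{KM} removed the convexity assumption for $\theta=1/2$, and Wang and Zhang \cite[Section 1.2]{WZ} noted that the argument extends to all $\theta>0$. That argument uses a vector equilibrium problem \cite{Ku} and a theorem on supports from \cite{ST}, and it relies on \cite{CR} for the density. Particular fields have also been treated by the Wiener-Hopf method \cite{FLZ}.

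\medskip

Our aim is to replace these arguments by one contour integration. To state the result, let
\begin{equation}\label{J}
J(s)=J_c(s)=c(s+1)\left(\frac{s+1}{s}\right)^{1/\theta},\qquad s_b=\frac1\theta,\qquad b=J_c(s_b)=c\,\frac{(1+\theta)^{1+1/\theta}}{\theta},
\end{equation}
with $c>0$, with a cut on $[-1,0]$, and with $J(s)\sim cs$ at infinity. An arc $\gamma_1$ in the upper half plane, joining $-1$ to $s_b$ and independent of $c$, is mapped one-to-one onto $[0,b]$ (see Section \ref{sec:J}). Let $I_+:[0,b]\to\gamma_1$ be the inverse, let $I_-=\overline{I_+}$, and let $\gamma$ be the union of $\gamma_1$ and its mirror image, oriented counterclockwise. We set
\begin{equation}\label{fG}
f(x)=xV'(x),\qquad G(x,y)=\log\left|\frac{I_+(y)-I_-(x)}{I_+(y)-I_+(x)}\right| .
\end{equation}
The kernel $G$ is symmetric, and it is positive for $x,y\in(0,b)$.

\begin{theorem}\label{thm:main}
Let $\theta>0$, let $V\in C^2([0,+\infty))$ satisfy \eqref{growth}, and assume that $f'(x)=V''(x)x+V'(x)>0$ for $x>0$. Then the equation
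\begin{equation}\label{eqc}
\frac1{2\pi i}\oint_\gamma \frac{f(J_c(s))}{s}\,ds=1+\theta
\end{equation}
has exactly one solution $c>0$. With this $c$, and with $b$ as in \eqref{J}, the equilibrium measure has support $[0,b]$ and density
\begin{equation}\label{psi}
\psi(x)=\frac1{2\pi^2x}\int_0^b\Big(V''(y)y+V'(y)\Big)G(x,y)\,dy .
\end{equation}
The inequality in \eqref{EL} is strict for $x>b$.
\end{theorem}

\begin{remark}
This is the main result of \cite{CR} on the equilibrium problem, Theorem 1.8, where $\theta>1$ and $V''\ge0$ are assumed in addition. As explained above, it was known that these two assumptions can be dropped. What is new here is the proof. The results of \cite{CR} on biorthogonal polynomials are independent of this theorem, and we do not revisit them.
\end{remark}

\begin{remark}
The idea is to read \eqref{psi} alongside the elementary identity
\begin{equation}\label{super}
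V(x)-V(0)=\int_0^x f(y)\frac{dy}y=\int_0^\infty f'(u)\log^+\frac xu\,du,\qquad \log^+=\max(\log,0).
\end{equation}
Both are superpositions with the same weight $f'$. It therefore suffices to show that the measure $G(u,y)\,dy/(2\pi^2y)$ has potential $\log^+(x/u)$ on $[0,b]$, up to a constant, and a smaller potential beyond $b$. This is Lemma \ref{lem:key}. The map $J$, the curve $\gamma$ and formula \eqref{psi} are due to \cite{CR}. The function $L$ in our proof is, up to normalization, the Cauchy integral of \cite{CR} for a step function $f$.
\end{remark}

Theorems 1.11 and 1.12 of \cite{CR} assume that the support is an interval and make no monotonicity assumption. They are not needed for Theorem \ref{thm:main}, but our method proves them too. For an interval away from $0$, the map $J$ is replaced by
\[
\widetilde J(s)=(c_1s+c_0)\left(\frac{s+1}{s}\right)^{1/\theta},\qquad c_0>c_1>0,
\]
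whose critical points $s_a<s_b$ are the roots of $\theta s^2+(\theta-1)s=c_0/c_1$. The curve $\widetilde\gamma$ through $s_a$ and $s_b$, the inverses $\widetilde I_\pm$ and the kernel $\widetilde G$ are defined as before.

\begin{theorem}\label{thm:onecut}
Let $\theta>0$ and $V\in C^2([0,+\infty))$. Suppose that a probability measure $\mu$ with support $[a,b]$, $0\le a<b$, satisfies \eqref{EL}.
\begin{itemize}
\item[(i)] If $a=0$, then the number $c$ related to $b$ by \eqref{J} solves \eqref{eqc}, and $\mu$ has density \eqref{psi}.
\item[(ii)] If $a>0$, then there are $c_0>c_1>0$ such that $\widetilde J(s_a)=a$ and $\widetilde J(s_b)=b$. They satisfy
\begin{equation}\label{eqc01}
\frac1{2\pi i}\oint_{\widetilde\gamma}\frac{f(\widetilde J(s))}{s}\,ds=1+\theta,\qquad
\frac1{2\pi i}\oint_{\widetilde\gamma}\frac{f(\widetilde J(s))}{s+1}\,ds=1,
\end{equation}
and $\mu$ has density $\displaystyle\frac1{2\pi^2x}\int_a^b f'(y)\,\widetilde G(x,y)\,dy$.
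\end{itemize}
\end{theorem}

\subsubsection*{Outline}
Section \ref{sec:hard} contains the complete proof of Theorem \ref{thm:main}. In Section \ref{sec:general}, we adapt the computation to prove Theorem \ref{thm:onecut}. The only result from potential theory that we quote is the positivity of the logarithmic energy, stated in Section \ref{sec:EL}.

\section{The equilibrium problem with hard edge}\label{sec:hard}

\subsection{The mapping $J$}\label{sec:J}

We work in the closed upper half plane, with principal branches. There we have
\begin{equation}\label{dJ}
J=c\,\frac{(s+1)^{1+1/\theta}}{s^{1/\theta}},\qquad J^\theta=c^\theta\,\frac{(s+1)^{1+\theta}}{s},\qquad \frac{dJ}{J}=\frac{s-s_b}{s(s+1)}\,ds .
\end{equation}
Let $s=re^{i\phi}$ with $0<\phi<\pi$. As $r$ goes from $0$ to $\infty$, $\arg(s+1)$ increases from $0$ to $\phi$. Hence $\arg J=(1+\frac1\theta)\arg(s+1)-\frac\phi\theta$ increases from $-\phi/\theta$ to $\phi$. It vanishes when $\arg(s+1)=\phi/(1+\theta)$, which by the law of sines means that
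\[
r=r(\phi)=\sin\frac{\phi}{1+\theta}\Big/\sin\frac{\theta\phi}{1+\theta}.
\]
The points $r(\phi)e^{i\phi}$, $0\le\phi\le\pi$, form a smooth arc $\gamma_1$, which we orient from $-1$ to $s_b$. Between its endpoints we have $J>0$ and $J'\neq0$, so $J$ increases from $0$ to $b$ along $\gamma_1$.

The arc divides the upper half plane into an outer region $\Omega_+$ and an inner region $\Omega_-$. The range of $\arg J$ found above shows that
\begin{equation}\label{sign}
\Im J>0\quad\text{in }\Omega_+,\qquad\qquad \Im J^\theta<0\quad\text{in }\Omega_- .
\end{equation}
On the real line, $J<0$ on $(-\infty,-1)$ and $J^\theta<0$ on $(-1,0)$. On $(0,+\infty)$, $J$ decreases from $+\infty$ to $b=J(s_b)$ and then increases to $+\infty$. For $y\ge b$, we write $s_-(y)\le s_b\le s_+(y)$ for the positive solutions of $J(s)=y$.

\subsection{Solution for the fields $\log^+(x/u)$}

Fix $u\in(0,b)$, put $p=I_+(u)$, and define a positive measure on $[0,b]$ by
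\begin{equation}\label{rho}
d\rho_u(y)=\frac{G(u,y)}{2\pi^2y}\,dy .
\end{equation}
The function $G(u,y)$ has a logarithmic singularity at $y=u$, and it is $O(|I_+(y)+1|)=O(y^{\theta/(1+\theta)})$ as $y\to0$. So $\rho_u$ has finite mass and finite potential. For $y>b$, let $\alpha_u(y)\in(0,\pi)$ be the angle under which the interval $[s_-(y),s_+(y)]$ is seen from $p$. For $y\le b$, put $\alpha_u(y)=0$.

\begin{lemma}\label{lem:key}
For all $x\ge0$,
\begin{equation}\label{key}
U^{\rho_u}(x)-U^{\rho_u}(0)=\log^+\frac xu-\frac1\pi\int_0^x\alpha_u(y)\frac{dy}y .
\end{equation}
The mass of $\rho_u$ is $\dfrac{\arg I_+(u)}{\pi(1+\theta)}$.
\end{lemma}

\begin{proof}
Let $x>0$. We write $K(x,y)-K(0,y)$ and $G(u,y)$ as boundary values of analytic functions. By \eqref{sign}, the principal logarithms
\[
A(s)=\log\Big(1-\frac{x}{J(s)}\Big),\qquad B(s)=\log\Big(1-\frac{x^\theta}{J(s)^\theta}\Big)
\]
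are analytic in $\Omega_+$ and $\Omega_-$ respectively, with $0<\Im A<\pi$ and $-\pi<\Im B<0$. Their boundary values are real, except on the part of $\gamma_1$ where $J<x$ and, if $x>b$, on the interval $(s_-(x),s_+(x))$. On these exceptional parts, $\Im A=\pi$ and $\Im B=-\pi$. In particular,
\begin{equation}\label{AB}
A(s)+B(s)=K(x,y)-K(0,y)\qquad\text{at }s=I_+(y).
\end{equation}

Next, let
\[
L(s)=i\log\frac{s-\bar p}{s-p}+\text{const},
\]
with a cut along the arc of $\gamma$ that joins $\bar p$ to $p$ through $s_b$, and with the real constant chosen so that $L(-1)=0$. Write $L_\pm$ for $L$ on $\Omega_\pm$ and for its boundary values. Then $\Im L_\pm=G(u,y)$ at $s=I_+(y)$. On the real line, $L$ is real and $dL=2\,d\chi$, where $\chi(s)=\arg(p-s)$ increases from $0$ to $\pi$. Since $L$ is analytic at $-1$ and at $\infty$, it increases by $2\pi-2\alpha_u(y)$ when $s$ runs from $s_+(y)$ to $+\infty$ and then from $-\infty$ to $s_-(y)$. Thus
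\begin{equation}\label{jump}
L_-(s_-(y))-L_+(s_+(y))=2\pi-2\alpha_u(y),\qquad y\ge b .
\end{equation}
The case $y=b$ shows that the constant jump across the cut is $2\pi$. So $L_--L_+=2\pi\one_{y>u}$ at $s=I_+(y)$.

Now apply Cauchy's theorem to $AL_+\,dJ/J$ in $\Omega_+$ and to $BL_-\,dJ/J$ in $\Omega_-$. The simple poles of $dJ/J$ at $-1$, $0$ and $\infty$ are cancelled by the zeros of $L$, $B$ and $A$ respectively. There remain finitely many singular points on the boundary, where the integrands grow at most like the square of a logarithm, and these do not contribute. Therefore
\begin{equation}\label{cauchy}
\int_{\gamma_1}(AL_++BL_-)\frac{dJ}J=\int_{-1}^{s_b}BL_-\frac{dJ}J-\int_{\mathbb R\setminus[-1,s_b]}AL_+\frac{dJ}J .
\end{equation}
The differential $dJ/J$ is real on all three paths. By \eqref{AB} and the jump of $L$, the imaginary part of the left-hand side is
\[
\int_0^b\Big[\big(K(x,y)-K(0,y)\big)G(u,y)-2\pi^2\one_{u<y<x}\Big]\frac{dy}y .
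\]
The right-hand side is real if $x\le b$. If $x>b$, only the interval $(s_-(x),s_+(x))$ contributes to its imaginary part, which by \eqref{jump} equals
\[
\pi\int_b^x\Big(L_-(s_-(y))-L_+(s_+(y))\Big)\frac{dy}y=\int_b^x\big(2\pi^2-2\pi\alpha_u(y)\big)\frac{dy}y .
\]
Equating the two and dividing by $2\pi^2$ gives \eqref{key}.

Finally, divide \eqref{key} by $\log x$ and let $x\to+\infty$. The left-hand side tends to $1+\theta$ times the mass. The right-hand side tends to $(\arg p)/\pi$, because $\alpha_u(y)\to\pi-\arg p$ as $y\to+\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The function $f$ is strictly increasing with $f(0)=0$. It is unbounded, since otherwise $V(x)=O(\log x)$ by \eqref{super}, contrary to \eqref{growth}. The two halves of $\gamma$ are complex conjugate, so the left-hand side of \eqref{eqc} equals
\[
F(c)=\frac1\pi\int_0^\pi f\Big(c\,J_1\big(r(\phi)e^{i\phi}\big)\Big)\,d\phi .
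\]
This is continuous and strictly increasing from $0$ to $+\infty$. Hence \eqref{eqc} has exactly one solution $c$, which we fix.

Let $\mu=\int_0^b f'(u)\rho_u\,du$. By the symmetry of $G$, this measure has the density \eqref{psi}, which is positive on $(0,b)$. By Lemma \ref{lem:key} and an integration by parts, its mass is
\begin{equation}\label{mass}
\frac1{\pi(1+\theta)}\int_0^bf'(u)\arg I_+(u)\,du=-\frac1{\pi(1+\theta)}\int_0^bf(u)\,d\arg I_+(u)=\frac{F(c)}{1+\theta}=1 .
\end{equation}
Since $K$ is bounded above on compact sets, Tonelli's theorem allows us to integrate \eqref{key} against $f'(u)\,du$. Subtracting \eqref{super}, we obtain
\begin{equation}\label{final}
U^\mu(x)-V(x)=\ell-\int_b^\infty f'(u)\log^+\frac xu\,du-\frac1\pi\int_0^b f'(u)\int_0^x\alpha_u(y)\frac{dy}{y}\,du ,
\end{equation}
where $\ell=U^\mu(0)-V(0)$. The two integrals are finite and $U^\mu(x)$ is finite for $x>b$, so $\ell$ is finite. Both integrals vanish for $x\le b$ and are positive for $x>b$. Thus $\mu$ satisfies \eqref{EL}, with strict inequality for $x>b$, and it is the equilibrium measure. \qed

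\subsection{Sufficiency of the Euler-Lagrange conditions}\label{sec:EL}

The very last step is standard, and we recall it for completeness. Let $\sigma$ have total mass zero and be the difference of two compactly supported positive measures of finite logarithmic energy. Then $\iint\log\frac1{|x-y|}\,d\sigma(x)d\sigma(y)\ge0$, with equality only if $\sigma=0$ \cite[Lemma I.1.8]{ST}. Applied to $\sigma$ and to its image under $x\mapsto x^\theta$, when both have this form, this gives
\begin{equation}\label{pos}
-\iint K\,d\sigma\,d\sigma>0\qquad\text{unless }\sigma=0 .
\end{equation}
Both terms of $K$ are bounded above on compact sets. So \eqref{pos} applies whenever the two positive measures have finite energy for $K$.

Let $W=V+\ell-U^\mu$, which is nonnegative and vanishes exactly on $[0,b]$. For a compactly supported probability measure $\nu$ with $E(\nu)<\infty$,
\[
E(\nu)-E(\mu)=\int W\,d\nu-\frac12\iint K\,d(\nu-\mu)\,d(\nu-\mu).
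\]
By \eqref{growth}, $V(x)+V(y)-K(x,y)$ is bounded below. Truncation and monotone convergence therefore give $E(\nu)\ge E(\mu)+\int W\,d\nu$ for every probability measure $\nu$. So $\mu$ is a minimizer, and any minimizer is carried by $[0,b]$ and equals $\mu$ by \eqref{pos}.

\section{The one-cut case for general external fields}\label{sec:general}

In this section we drop the tildes. The symbols $J$, $\gamma_1$, $\Omega_\pm$, $I_\pm$, $G$, $\rho_u$ and $\alpha_u$ refer to the interval $[a,b]$, and for $a=0$ they are the objects of Section \ref{sec:hard}.

\subsection{The mapping $J$ without hard edge}

Let $a>0$ and $\lambda=c_0/c_1>1$. Then
\[
\frac{dJ}J=\Big(\frac1{s+\lambda}+\frac1{\theta(s+1)}-\frac1{\theta s}\Big)ds=\frac{(s-s_a)(s-s_b)}{s(s+1)(s+\lambda)}\,ds,\qquad -\lambda<s_a<-1<0<s_b .
\]
The ratio $J(s_a)/J(s_b)$ is continuous in $\lambda$. It tends to $0$ as $\lambda\to1$, and to $1$ as $\lambda\to\infty$ because $|s_a|$ and $s_b$ are then of order $\sqrt\lambda$. We can thus choose $\lambda$, and then $c_1$, so that $J(s_a)=a$ and $J(s_b)=b$; see also \cite{Ch}. On the real line, $J<a$ on $(-\infty,s_a)$ and $J^\theta<a^\theta$ on $(s_a,0)$, while on $(0,+\infty)$ the behavior of $J$ is as before.

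Along a ray from $0$ with angle $\phi\in(0,\pi)$, the function
\begin{equation}\label{argJ}
\arg J=\arg(s+\lambda)+\tfrac1\theta\big(\arg(s+1)-\arg s\big)
\end{equation}
increases from $-\phi/\theta$ to $\phi$, with positive derivative. Its zeros therefore form a smooth curve $\gamma_1$ which meets each such ray once, and \eqref{sign} holds. Since $s_a$ and $s_b$ are simple critical points, at each of them a smooth arc on which $J>0$ crosses the real line at a right angle. These two arcs must be the ends of $\gamma_1$. As before, $J$ increases from $a$ to $b$ along $\gamma_1$.

The function \eqref{argJ} also increases along rays from $-1$, so $\gamma_1$ meets each of these at most once. Consequently both functions
\[
\phi_j(y)=\arg\big(I_+(y)+j\big),\qquad j=0,1,
\]
decrease from $\pi$ to $0$ on $[a,b]$, and $d\omega_j=-d\phi_j/\pi$ are probability measures. If $a=0$, we only use $j=0$. By conjugation symmetry, equations \eqref{eqc} and \eqref{eqc01} take the form
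\begin{equation}\label{endpoint}
\int f\,d\omega_j=1+\theta-j\theta .
\end{equation}

\subsection{The potentials of $\omega_j$ and $\rho_u$}

For $a>0$ and $j=0$, part (i) of the next lemma is due to Charlier \cite{Ch}.

\begin{lemma}\label{lem:soft}
\begin{itemize}
\item[(i)] There are constants $C_j$ such that $U^{\omega_j}(x)\ge C_j+j\theta\log x$ for $x>0$, with equality on $[a,b]$.
\item[(ii)] If $0<a<u<b$, then $\rho_u$ has mass $m_u=(\phi_0(u)-\phi_1(u))/(\pi\theta)$, and for $x\ge a$,
\begin{equation}\label{key2}
U^{\rho_u}(x)-U^{\rho_u}(a)=\log^+\frac xu+\Big(m_u-\frac{\phi_1(u)}\pi\Big)\log\frac xa-\frac1\pi\int_a^x\alpha_u(y)\frac{dy}y .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For $x>a$, take
\[
A=\log\frac{J-x}{J-a}\quad\text{in }\Omega_+,\qquad B=\log\frac{J^\theta-x^\theta}{J^\theta-a^\theta}\quad\text{in }\Omega_- .
\]
These functions have the properties listed in the proof of Lemma \ref{lem:key}, with $K(a,y)$ in place of $K(0,y)$ in \eqref{AB}. If $a>0$, they are analytic at $-\lambda$ and $-1$ respectively, with $A(-\lambda)=\log\frac xa$ and $B(-1)=\theta\log\frac xa$. We pass above real poles along small semicircles, each of which contributes $-\pi i$ times the residue.

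(i) Let $a<x\le b$, so that $A$ and $B$ are real on the real line. Apply Cauchy's theorem to $A\,ds/(s+j)$ in $\Omega_+$ and to $B\,ds/(s+j)$ in $\Omega_-$. The only pole is at $-1$, when $j=1$. Taking imaginary parts gives
\[
\int_a^b\big(K(x,y)-K(a,y)\big)\,d\phi_j(y)=\begin{cases}0,&j=0,\\ -\pi\theta\log\frac xa,&j=1,\end{cases}
\]
which is the equality on $[a,b]$. The derivative
\[
x\,\partial_xK(x,y)=\frac{x}{x-y}+\frac{\theta x^\theta}{x^\theta-y^\theta}
\]
exceeds $1+\theta$ for $x>y>0$ and is negative for $0<x<y$. So $U^{\omega_j}(x)-j\theta\log x$ increases on $[b,+\infty)$ and decreases on $(0,a]$, which gives the inequality.

(ii) Repeat the proof of Lemma \ref{lem:key}, with $s_a$ as the left end of $\gamma_1$ and with $L(s_a)=0$. The only change is that the poles of $dJ/J$ at $-\lambda$ and $-1$, with residues $1$ and $1/\theta$, are no longer cancelled. They add
\[
\pi\big(L(-\lambda)-L(-1)\big)\log\frac xa=2\pi\big(\arg(p+\lambda)-\arg(p+1)\big)\log\frac xa
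\]
to the imaginary part of the right-hand side of \eqref{cauchy}. Since \eqref{argJ} vanishes at $p$, we have $\arg(p+\lambda)=\pi m_u$, and \eqref{key2} follows. Letting $x\to+\infty$ shows that $1+\theta$ times the mass equals $m_u+(\phi_0(u)-\phi_1(u))/\pi=(1+\theta)m_u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:onecut}}

We first derive \eqref{endpoint} by dilating $\omega_j$. This is an adaptation of the extremal characterization of the support due to Mhaskar and Saff \cite{MS}. For $t>0$ we have $K(ty,x)=(1+\theta)\log t+K(x/t,y)$. Hence, by \eqref{EL} and Lemma \ref{lem:soft}(i),
\begin{align*}
\int V(ty)\,d\omega_j(y)+\ell&\ge\int U^\mu(ty)\,d\omega_j(y)=(1+\theta)\log t+\int U^{\omega_j}(x/t)\,d\mu(x)\\
&\ge(1+\theta-j\theta)\log t+\int\big(C_j+j\theta\log x\big)\,d\mu(x).
\end{align*}
Equality holds throughout at $t=1$. The first and last expressions therefore have the same derivative at $t=1$, and this is \eqref{endpoint}.

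Now let $\nu=\int_a^bf'(u)\rho_u\,du$, a signed measure whose density is the one stated in the theorem. Let $\nu_\pm$ be the measures obtained from the positive and negative parts of $f'$. The Tonelli argument of Section \ref{sec:proof}, applied to \eqref{key} or \eqref{key2}, shows that $U^{\nu_\pm}$ are bounded on $[a,b]$. We claim that $\nu$ has mass $1$ and that $U^\nu-V$ is constant on $[a,b]$.

If $a=0$, this follows from the computations \eqref{mass} and \eqref{final}, which do not use the sign of $f'$. If $a>0$, an integration by parts and \eqref{endpoint} give
\[
\frac1\pi\int_a^bf'(u)\phi_j(u)\,du=1+\theta-j\theta-f(a),\qquad j=0,1 .
\]
So the mass of $\nu$ is $\int_a^bf'(u)m_u\,du=1$. For $x\in[a,b]$, \eqref{key2} then yields
\[
U^\nu(x)-U^\nu(a)=\int_a^xf'(u)\log\frac xu\,du+f(a)\log\frac xa=V(x)-V(a),
\]
which proves the claim.

The measure $\sigma=\mu-\nu$ thus has mass zero and constant potential on $[a,b]$, so that $\iint K\,d\sigma\,d\sigma=0$. It is the difference of $\mu+\nu_-$ and $\nu_+$, which have bounded potentials on $[a,b]$ and hence finite energy. By \eqref{pos}, $\mu=\nu$. \qed

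\end{document}
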